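\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem*{result*}{Main Result}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rev}{\mathsf{Rev}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bzero}{\mathbf{0}}

\title{A Short Proof of the $0.63$-Approximation\\ for Reserve Prices in Multi-Unit VCG Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the computation of personalized reserve prices for eager VCG auctions with $k$ identical units and unit-demand buyers. Given the bids from a collection of auctions, the task is to choose one reserve per buyer so that these auctions raise as much revenue as possible.

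\smallskip
Roughgarden and Wang (2016) gave a greedy $1/2$-approximation. Derakhshan, Pennock, and Slivkins (2020) reached $0.63$ by rounding a linear program. Their analysis is long and relies on numerically computed tables.

\smallskip
We give a short, self-contained proof of their theorem for every $k\ge 1$. We keep their rounding, apply it to a simpler linear program, and replace the core of the analysis by one marking argument and one elementary induction. The resulting algorithm is deterministic, and every step of the proof can be checked by hand.
\end{abstract}

\section{Introduction}

The Vickrey--Clarke--Groves (VCG) mechanism allocates efficiently, but it can leave the seller with little revenue. A standard remedy is to give each buyer a \emph{reserve price}, below which her bid is not considered. Hartline and Roughgarden~\cite{HR09} showed that such personalized reserves make VCG approximately optimal in many settings. This leads to the algorithmic problem of computing good reserves from data~\cite{PPV16,RW16,DGP22,DPS20}.

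\subsection{Our Scope and Main Result}

We consider \emph{eager} VCG auctions, in which bids below their reserves are discarded before the $k$ units are allocated. The input lists the bids in a number of auctions, and a single vector of reserves must serve all of them. The bids are arbitrary, so they may be correlated across buyers.

Roughgarden and Wang~\cite{RW16} proved that maximizing revenue in this model is APX-hard, and that a greedy algorithm earns half of the optimum. For $k=1$, Derakhshan, Golrezaei, and Paes Leme~\cite{DGP22} obtained the factor $0.684$. For general $k$, Derakhshan, Pennock, and Slivkins~\cite{DPS20} obtained $0.63$. Their proof, the only one we know of, reduces the analysis to a nonlinear optimization problem. That problem is then handled through extremal properties of Bernoulli sums, thousands of numerically evaluated Poisson tails, and a case analysis based on three tables. One may therefore ask:
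\begin{quotation}
\emph{Does the $0.63$ guarantee have a short proof that needs no computer?}
\end{quotation}
We show that it does.

\begin{tcolorbox}[colback=black!10,colframe=black!10,arc=0pt]
\begin{result*}[Theorem~\ref{thm:main}; originally due to~\cite{DPS20}]
For any number of units and any dataset of bids, one can compute in polynomial time personalized reserves that earn at least $0.63$ times the revenue of the best reserves.
\end{result*}
\end{tcolorbox}

The only outside result that the proof uses is that linear programs can be solved in polynomial time.

\subsection{Our Techniques}

The outline comes from earlier work. A linear program (LP) assigns each buyer a distribution over reserves. As in~\cite{DPS20}, we cut these distributions at a common quantile, draw \emph{discounted} reserves from the lower parts and \emph{inflated} reserves from the upper parts, and keep the all-zero vector as a third candidate. As in~\cite{DGP22,DPS20}, we compare the rounding with the LP at each payment threshold $\tau$ and charge the shortfall to the all-zero vector. The quantile $0.55$, the counts $P$ and $Q$ below, and the idea of setting aside buyers who surely clear their discounted reserves are also from~\cite{DPS20}. Three changes shorten the proof.

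First, we write the LP itself in terms of thresholds. The LP of~\cite{DPS20} has a variable for every \emph{sub-profile}, a pair of buyers with a pair of reserves, and much of its analysis goes into extracting facts about a threshold from these variables. Our LP has two variables per buyer at each threshold of each auction, and they are simply the lengths of two disjoint intervals of that buyer's quantiles.

Second, we treat the two sources of revenue together. A winner pays at least $\tau$ if her own reserve is that high, or if $k+1$ bids of at least $\tau$ survive. In~\cite{DPS20} the two effects are bounded separately, and tables are used to balance the bounds. We instead mark buyers of the first kind with probability $1/k$. The expected fraction of units that fail to earn $\tau$ is then at most the probability that nobody is marked and too few bids survive. Thus the two bounds \emph{multiply}.

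Third, we bound the probability that too few bids survive by an exponential whose exponent is linear in the mean. This bound has a direct inductive proof. Its form lets us merge the two factors, and what remains is to check a convex function of one variable at the two ends of an interval.

\subsection{Further Related Work}

Paes Leme, P\'al, and Vassilvitskii~\cite{PPV16} compare eager reserves with lazy ones, which are applied after the winner has been selected. Online versions of the problem are studied in~\cite{RW16,NGW21}.

Lower tails of Bernoulli sums also arise in LP rounding for generalized min sum set cover~\cite{BBFT20,BZ26}. In particular, Bhangale and Zhang~\cite[Theorem~2.2]{BZ26} prove an inequality of the same form as our Lemma~\ref{lem:tail}, by comparison with binomial and Poisson distributions. In the notation of that lemma, they obtain the better rate $1/\sqrt m$ in the range $\lambda>m$. We need a bound for all $\lambda$ and can afford a smaller rate.

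\section{Preliminaries and Problem Statement}

The input consists of a number of units $k\ge1$, a set $\B$ of $n$ buyers, a set $\A$ of auctions, and a rational bid $\beta_{a,b}\ge0$ for every $a\in\A$ and $b\in\B$. Under a vector $\br=(r_b)_{b\in\B}$ of nonnegative reserves, auction $a$ runs as follows.
\begin{enumerate}
\item Buyer $b$ \emph{clears} if $r_b\le\beta_{a,b}$. The other buyers are removed.
\item The $k$ clearing buyers with the highest bids win, with ties broken in a fixed order. If fewer than $k$ buyers clear, they all win.
\item The \emph{supporting bid} is the $(k+1)$-th highest bid of a clearing buyer, or zero if at most $k$ buyers clear. Each winner pays the larger of her reserve and the supporting bid.
\end{enumerate}
Let $\Rev(\br)$ be the sum of all payments in all auctions. We want to approximate $\OPT=\max_{\br}\Rev(\br)$.

Let $\R$ consist of zero and all the bids. Rounding a reserve up to the next element of $\R$ leaves the winners unchanged and lowers no payment. Lowering a reserve that exceeds $\max\R$ to $\max\R$ also loses nothing: the supporting bid cannot fall, and if the buyer displaces a winner, she pays the largest possible price. Hence $\OPT$ is attained in $\R^n$, and we consider only such vectors.

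\section{The Algorithm}

We first express the revenue through two counts, then relax this expression to an LP, and finally describe the rounding.

\subsection{An Alternative Formula for the Revenue}

A \emph{level} is a pair $\ell=(a,\tau)$ with $a\in\A$ and $\tau\in\R\setminus\{0\}$. Its width $w_\ell$ is the distance from $\tau$ to the preceding element of $\R$. Let $W_\ell(\br)$ be the number of winners of auction $a$ who pay at least $\tau$. All payments lie in $\R$, so
\begin{equation}\label{eq:levels}
\Rev(\br)=\sum_\ell w_\ell\,W_\ell(\br).
\end{equation}
Let $\B_\ell=\{b:\beta_{a,b}\ge\tau\}$. Call a buyer \emph{priced} at level $\ell$ if $\tau\le r_b\le\beta_{a,b}$. Let $P_\ell(\br)$ be the number of priced buyers, and let $Q_\ell(\br)$ be the number of buyers in $\B_\ell$ who clear in auction $a$.

\begin{fact}\label{fact:W}
If $Q_\ell(\br)>k$, then $W_\ell(\br)=k$. Otherwise $W_\ell(\br)=P_\ell(\br)$.
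\end{fact}
\begin{proof}
In the first case there are $k$ winners and the supporting bid is at least $\tau$. In the second case every clearing buyer of $\B_\ell$ wins and the supporting bid is below $\tau$, so exactly the priced buyers pay at least $\tau$.
\end{proof}

\subsection{The Linear Program}

For $b\in\B$ and $\rho\in\R$, the variable $x_{b,\rho}$ stands for the probability that $b$ gets reserve $\rho$. For a level $\ell=(a,\tau)$ and $b\in\B_\ell$, we abbreviate the probabilities that $b$ is priced and that $b$ clears by
\[
p_{\ell,b}=\sum_{\rho:\ \tau\le\rho\le\beta_{a,b}}x_{b,\rho},
\qquad\qquad
q_{\ell,b}=\sum_{\rho:\ \rho\le\beta_{a,b}}x_{b,\rho}.
\]
The other variables describe the two cases of Fact~\ref{fact:W}. The variable $\delta_\ell$ indicates the first case, and the variables $z_{\ell,b}$ select $k+1$ clearing buyers who witness it. The variables $y_{\ell,b}$ indicate the priced buyers in the second case. The value claimed at level $\ell$ is
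\[
v_\ell=k\delta_\ell+\sum_{b\in\B_\ell}y_{\ell,b}.
\]
The LP maximizes $\sum_\ell w_\ell v_\ell$ over nonnegative $x,y,z,\delta$, subject to
\begin{align}
\textstyle\sum_{\rho\in\R}x_{b,\rho}&=1 &&\forall\, b\in\B,\label{lp:x}\\
y_{\ell,b}\le p_{\ell,b},\qquad y_{\ell,b}+z_{\ell,b}&\le q_{\ell,b} &&\forall\,\ell,\ b\in\B_\ell,\label{lp:y}\\
z_{\ell,b}\le\delta_\ell,\qquad \textstyle\sum_{b'\in\B_\ell}z_{\ell,b'}&=(k+1)\delta_\ell &&\forall\,\ell,\ b\in\B_\ell,\label{lp:z}\\
v_\ell&\le k &&\forall\,\ell.\label{lp:v}
\end{align}
The equality in~\eqref{lp:z} is imposed at every level, including those where $\B_\ell$ is empty.

\begin{lemma}\label{lem:lp}
The optimal value of the LP is at least $\OPT$.
\end{lemma}
\begin{proof}
Let $\br^\star$ be optimal, and put $x_{b,\rho}=1$ for $\rho=r^\star_b$ and $x_{b,\rho}=0$ otherwise. At a level with $Q_\ell(\br^\star)>k$, put $\delta_\ell=1$, and put $z_{\ell,b}=1$ for some $k+1$ clearing buyers of $\B_\ell$. At any other level, put $y_{\ell,b}=1$ for the priced buyers. Set all remaining variables to zero. This solution is feasible, and $v_\ell=W_\ell(\br^\star)$ by Fact~\ref{fact:W}. By~\eqref{eq:levels}, its value is $\OPT$.
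\end{proof}

\subsection{The LP-Rounding Procedure}\label{sec:rounding}

Fix an optimal solution of the LP. Let $\theta=0.55$ if $k\ge2$, and $\theta=2/3$ if $k=1$.
\begin{enumerate}
\item For each buyer $b$, divide $(0,1]$ into consecutive intervals, open on the left, with lengths $x_{b,\rho}$ in increasing order of $\rho$. A \emph{quantile} $u_b\in(0,1]$ gives $b$ the reserve whose interval contains $u_b$.
\item Let $\br$, the \emph{discounted} vector, be the random vector given by independent quantiles that are uniform on $(0,\theta]$.
\item Let $\br'$, the \emph{inflated} vector, be the random vector given by independent quantiles that are uniform on $(\theta,1]$.
\item Compute a vector with revenue at least $\E[\Rev(\br)]$ and one with revenue at least $\E[\Rev(\br')]$. Return the best of these two and the all-zero vector $\bzero$.
\end{enumerate}

Step~4 uses the standard method of conditional expectations. When the reserves are independent, the joint distribution of $(P_\ell,Q_\ell)$ has at most $(n+1)^2$ entries and can be computed by adding one buyer at a time. By Fact~\ref{fact:W} and~\eqref{eq:levels}, this gives the exact expected revenue in polynomial time. We can therefore fix the reserves one by one, each time choosing a value that does not decrease the expectation.

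\section{Approximation Factor}

From now on, $\br$ and $\br'$ are the two random vectors above. Define the shortfall at level $\ell$ as
\[
\Phi_\ell=v_\ell-\theta\,\E[W_\ell(\br)]-(1-\theta)\,\E[W_\ell(\br')].
\]
The theorem follows from two bounds on this quantity.

\begin{lemma}\label{lem:few}
If $|\B_\ell|\le k$, then $\Phi_\ell\le0$.
\end{lemma}
\begin{proof}
Constraint~\eqref{lp:z} gives $(k+1)\delta_\ell\le k\delta_\ell$, so $\delta_\ell=0$. By Fact~\ref{fact:W}, $W_\ell=P_\ell$ for every vector of reserves. Mixing the two quantile distributions with weights $\theta$ and $1-\theta$ gives the uniform distribution on $(0,1]$, under which $b$ is priced with probability $p_{\ell,b}$. Hence $\Phi_\ell=\sum_{b\in\B_\ell}(y_{\ell,b}-p_{\ell,b})\le0$.
\end{proof}

\begin{lemma}\label{lem:main}
Every level satisfies $\Phi_\ell\le0.586\,k$.
\end{lemma}

We prove Lemma~\ref{lem:main} in Section~\ref{sec:proof}.

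\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that, for any $k\ge1$ and any dataset of bids, returns reserves $\br^o$ with $\Rev(\br^o)\ge0.63\cdot\OPT$.
\end{theorem}
\begin{proof}
The LP has $O(n|\A||\R|)$ variables and constraints, so solving it and rounding as in Section~\ref{sec:rounding} take polynomial time. If $|\B_\ell|>k$, then $W_\ell(\bzero)=k$. Lemmas~\ref{lem:few} and~\ref{lem:main} therefore give $\Phi_\ell\le0.586\,W_\ell(\bzero)$ at every level. Multiply by $w_\ell$ and sum. By Lemma~\ref{lem:lp} and~\eqref{eq:levels},
\[
\OPT\le\theta\,\E[\Rev(\br)]+(1-\theta)\,\E[\Rev(\br')]+0.586\,\Rev(\bzero)\le1.586\,\Rev(\br^o).
\]
Finally, $1/1.586>0.63$.
\end{proof}

\section{Proof of Lemma~\ref{lem:main}}\label{sec:proof}

Fix a level and omit the subscript $\ell$. Throughout this section, only the buyers of $\B_\ell$ are considered.

If more than $k$ buyers have $q_b\ge\theta$, then all of them clear under $\br$. In that case $W(\br)=k$, and~\eqref{lp:v} gives $\Phi\le(1-\theta)k\le0.45k$. So assume from now on that
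\begin{equation}\label{eq:assume}
\text{at most $k$ buyers have } q_b\ge\theta.
\end{equation}

Buyer $b$ clears exactly when $u_b\in(0,q_b]$, and is priced exactly when $u_b\in(q_b-p_b,q_b]$. By~\eqref{lp:y}, the intervals
\[
(0,z_b]\qquad\text{and}\qquad I_b:=(q_b-y_b,\,q_b]
\]
are disjoint, $b$ clears on both, and $b$ is priced on $I_b$. Let $g_b$ be the length of $I_b\cap(0,\theta]$, and put
\[
s=\frac1{k\theta}\sum_b g_b,\qquad
\mu=s+\frac\delta\theta,\qquad
\eta=1-\frac{\E[W(\br)]}{k}.
\]
Since $k\theta\mu=k\delta+\sum_b g_b\le v\le k$, we have $0\le\mu\le1/\theta$.

\subsection{Revenue of the inflated vector}

By~\eqref{eq:assume}, at most $k$ buyers clear under $\br'$, so $W(\br')=P(\br')$. The part of $I_b$ above $\theta$ has length $y_b-g_b$. Hence $(1-\theta)\,\E[W(\br')]\ge\sum_b(y_b-g_b)$, and
\begin{equation}\label{eq:shortfall}
\frac{\Phi}{k}\le\frac1k\Big(k\delta+\sum_b g_b-\theta\,\E[W(\br)]\Big)=\theta\,(\mu-1+\eta).
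\end{equation}
It remains to show that $\eta$ is small when $\mu$ is large.

\subsection{Revenue of the discounted vector}

We use the following tail bound, which is proved in Section~\ref{sec:bernoulli}. For an integer $m\ge1$, let
\[
\gamma_m=\frac{12}{7m+5}.
\]

\begin{lemma}\label{lem:tail}
Let $X$ be a sum of finitely many independent Bernoulli variables, with $\E[X]=\lambda$. For every integer $m\ge1$ and every $\gamma\in[0,\gamma_m]$,
\[
\Pr[X<m]\le e^{-\gamma(\lambda-m+1)}.
\]
\end{lemma}

Let $S=\{b:z_b\ge\theta\}$ and $m=k+1-|S|$. Since $z_b\le q_b$, assumption~\eqref{eq:assume} gives $1\le m\le k+1$. A buyer in $S$ always clears under $\br$, and has $g_b=0$ because $I_b$ lies above $z_b$. Together with~\eqref{lp:z}, this yields
\begin{equation}\label{eq:outside}
\sum_{b\notin S}z_b\ge(k+1)\delta-|S|\delta=m\delta,
\qquad\qquad
\sum_{b\notin S}g_b=k\theta s.
\end{equation}

\begin{lemma}\label{lem:mark}
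If $\gamma\in[0,\gamma_m]$ and $\gamma(m-k+1)\le1$, then $\eta\le e^{-\gamma(m\mu-m+1)}$.
\end{lemma}
\begin{proof}
Draw the quantiles of $\br$. Then \emph{mark} each buyer with $u_b\in I_b$ independently with probability $1/k$. Let $N$ be the event that nobody is marked. We have
\[
\Pr[N]=\prod_b\Big(1-\frac{g_b}{k\theta}\Big)\le e^{-s}.
\]
Given the quantiles, the event ``$Q(\br)>k$ or somebody is marked'' has probability at most $W(\br)/k$. Indeed, if $Q(\br)>k$, then $W(\br)/k=1$. Otherwise, as only priced buyers can be marked, the union bound gives at most $P(\br)/k=W(\br)/k$. Taking expectations and complements,
\[
\eta\le\Pr[N\text{ and }Q(\br)\le k]=\Pr[N\text{ and }X<m],
\]
where $X$ is the number of buyers outside $S$ who clear under $\br$.

We may assume that $\Pr[N]>0$. The event $N$ imposes a separate condition on each buyer, so the buyers remain independent given $N$. The conditional probability that $b\notin S$ clears is at least the unconditional probability that she clears and is unmarked. By considering her two disjoint intervals, we see that the latter is at least $z_b/\theta+(1-1/k)\,g_b/\theta$. So~\eqref{eq:outside} gives
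\[
\E[X\mid N]\ge\frac{m\delta}{\theta}+(k-1)s=m\mu-(m-k+1)s.
\]
Applying Lemma~\ref{lem:tail} conditionally on $N$, we obtain
\[
\eta\le\Pr[N]\cdot\Pr[X<m\mid N]\le e^{-s}\,e^{\gamma(m-k+1)s}\,e^{-\gamma(m\mu-m+1)}\le e^{-\gamma(m\mu-m+1)}.\qedhere
\]
\end{proof}

\subsection{Completing the proof}

\paragraph{The case $k\ge2$.} Here $\theta=0.55$. If $\mu\le1$, then~\eqref{eq:shortfall} gives $\Phi/k\le\theta$. Otherwise let $d=\mu-1\in[0,9/11]$. Lemma~\ref{lem:mark} applies with $\gamma=\gamma_m$: either $m\le k$ and $\gamma_m\le1$, or $m=k+1\ge3$ and $\gamma_m\le1/2$. Since $d\le1$, we have $\gamma_m(md+1)\ge\gamma_m(m+1)d\ge12d/7$. Thus~\eqref{eq:shortfall} gives
\[
\Phi/k\le0.55\,\big(d+e^{-12d/7}\big).
\]
The right side is convex in $d$. At $d=0$ it equals $0.55$. At $d=9/11$ it is less than $0.45+0.55\,e^{-1.4}<0.586$, because $e^{-1.4}<0.247$.

\paragraph{The case $k=1$.} Here $\theta=2/3$, $\mu\in[0,3/2]$, and $m\in\{1,2\}$. Lemma~\ref{lem:mark} applies with $\gamma=1/m$ and gives $\eta\le e^{1-1/m-\mu}\le e^{1/2-\mu}$. Thus~\eqref{eq:shortfall} gives
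\[
\Phi/k\le\tfrac23\,\big(\mu-1+e^{1/2-\mu}\big).
\]
The right side is convex in $\mu$, and its values at the endpoints are $\frac23(\sqrt e-1)<0.44$ and $\frac13+\frac2{3e}<0.58$. This proves Lemma~\ref{lem:main}.\qed

\section{A Useful Fact about Bernoulli Random Variables}\label{sec:bernoulli}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
The rates $\gamma_m$ were chosen so that
\begin{equation}\label{eq:rates}
e^{-\gamma_{m-1}}\le1-\gamma_m\qquad\text{for all }m\ge2.
\end{equation}
To check this, let $\alpha=\gamma_{m-1}\in(0,1]$. Since $1/\gamma_m=1/\alpha+7/12$, we have $1-\gamma_m=(12-5\alpha)/(12+7\alpha)$. Now~\eqref{eq:rates} follows from
\[
(12-5\alpha)e^\alpha-(12+7\alpha)=\sum_{i\ge2}\frac{12-5i}{i!}\,\alpha^i\ge\alpha^2\sum_{i\ge2}\frac{12-5i}{i!}=\alpha^2(7e-19)>0,
\]
where the first inequality holds because the coefficients with $i\ge3$ are negative.

Let $D=\lambda-m+1$. The lemma is trivial when $D\le0$, and when $D>0$ it suffices to treat $\gamma=\gamma_m$. For $m=1$ it is the familiar bound $\Pr[X=0]\le e^{-\lambda}$. We use induction on the number of summands, for all $m$ at once. The empty sum has $D\le0$.

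So let $m\ge2$, $D>0$, and $\gamma=\gamma_m<1$. Let $p$ be the mean of the last summand, and let $X'$ be the sum of the others. The induction hypothesis, \eqref{eq:rates}, and $1-\gamma\le e^{-\gamma}$ give
\begin{align*}
\Pr[X'<m]&\le e^{-\gamma(D-p)},\\
\Pr[X'<m-1]&\le e^{-\gamma_{m-1}(D+1-p)}\le(1-\gamma)^{D+1-p}\le e^{-\gamma D}(1-\gamma)^{1-p}.
\end{align*}
Conditioning on the last summand, we get
\[
\Pr[X<m]\le e^{-\gamma D}\Big[(1-p)\,e^{\gamma p}+p\,(1-\gamma)^{1-p}\Big].
\]
As a function of $\gamma\in[0,1)$, the bracket equals $1$ at $\gamma=0$ and has derivative
\[
p(1-p)\big(e^{\gamma p}-(1-\gamma)^{-p}\big)\le0.
\]
It is therefore at most $1$, which completes the induction.
\end{proof}

\end{document}
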